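\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Off}{\mathrm{Off}}
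\newcommand{\off}{\mathrm{off}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\unit}[1]{\mathbf{1}_{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\Ent}{\mathbf{H}}

\title{Perfect Quantum Simulation of Low-Degree Extensions\\ with Constant Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that $T$ quantum queries to a uniformly random multiquadratic extension of a Boolean table can be simulated perfectly by $4T$ queries to the table itself, over any finite collection of finite fields. The best previous simulation, due to Barouch Essayag and Zabokritskiy, makes $2T(T+1)$ queries, and they asked whether $O(T)$ suffice. It follows that, for every problem, quantum query complexity in the algebraic model of Aaronson and Wigderson is within a constant factor of ordinary quantum query complexity. Over a single field, our simulator also runs in polynomial time. For extensions over the integers, we give an approximate simulator whose overhead is linear in the bit length of the queries, which is nearly optimal.

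Our simulator is a compressed oracle that keeps some entries of the table in memory. To preserve interference, the set of stored entries must not depend on the history of the computation. We introduce ledgers, which are history-independent rules for choosing this set, and construct a ledger that loads at most two entries and erases at most two entries per query. It predicts the missing diagonal of a matrix from Schur complements of its lower-left corners.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Arithmetisation}, the replacement of a Boolean function by a low-degree polynomial that agrees with it on the hypercube, underlies many of the deepest results in complexity theory. It gave us $\mathsf{IP}=\mathsf{PSPACE}$ \cite{LFKN92,Sha92}, and with it a way past the relativisation barrier \cite{BGS75}.

Aaronson and Wigderson \cite{AW09} showed that arithmetisation has a barrier of its own, called \emph{algebrization}. To show that an inclusion $\mathcal{C}\subseteq\mathcal{D}$ faces this barrier, one separates the two classes while giving $\mathcal{D}$ access to a low-degree extension of the oracle. The combinatorial core of such a separation is a lower bound in the \emph{algebraic query model}: the input is a table $a\colon\Bits^n\to\Bits$, and the algorithm may evaluate an extension of $a$ anywhere in $\F^n$.

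The power of this model depends on the degree. The \emph{multilinear} extension is unique, and a single evaluation can reveal a sum of exponentially many entries \cite{JKRS09}. Once each variable may have degree two, a table has many extensions, and a uniformly random \emph{multiquadratic} extension hides the table very well.

There are two routes to lower bounds in this model, both introduced in \cite{AW09}. The first goes through communication complexity, and needs a communication lower bound for each problem of interest. The second exploits the freedom in the choice of extension. We follow the second route, with the aim of transferring all quantum query lower bounds at once.

\parhead{Simulating random extensions}
The classical picture is well understood. Aaronson and Wigderson proved that $T$ evaluations of a multiquadratic extension constrain at most $T$ entries of the table. Chen, Chiesa, Gur, O'Connor and Spooner \cite{CCGOS23} turned this into a simulator that reads only those entries, and Gur, O'Connor and Spooner \cite{GOS24} made the simulator run in polynomial time. Thus a random extension saves a classical algorithm no queries.

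The quantum case is harder, since a query in superposition touches every point. Barouch Essayag and Zabokritskiy \cite{BZ26} recently proved two general results. First, the acceptance probability after $T$ extension queries, averaged over the extension, is a polynomial of degree at most $2T$ in the table. This gives a tight bound for unstructured search. Second, the averaged final state can be prepared with $2T(T+1)$ standard queries. Neither result preserves all lower bounds: the second loses a square root, and approximate degree can be almost as small as the fourth root of quantum query complexity, even for total functions \cite{ABK16}.

The quadratic loss is not an artefact of their analysis. They prove that reproducing the intermediate states of their simulator can require $\Omega(T^2)$ queries, and they leave open whether $O(T)$ queries suffice for the final state. Extensions over the integers, also introduced in \cite{AW09}, lie outside their results. This leaves a basic question about the model unanswered:
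\begin{center}
\emph{Can a random multiquadratic extension speed up \textbf{any} quantum algorithm\\ by more than a constant factor?}
\end{center}

\subsection{Our results}

We prove that over finite fields it cannot.

\begin{itheorem}[Informally stated, see Theorem~\ref{thm:fields}]\label{ithm:fields}
Any quantum algorithm making $T$ queries to uniformly random multiquadratic extensions of $a$ over finite fields can be perfectly simulated with $4T$ queries to $a$. For a single field $\F$, the simulation adds $\poly(T,n,\log|\F|)$ operations.
\end{itheorem}

This answers the question of \cite{BZ26}. The simulation has no error and the query bound holds in the worst case. Every quantum query lower bound therefore transfers to the algebraic model with a loss of at most a factor of $4$, whatever method was used to prove it. This includes bounds for exact algorithms, for sampling, and for exponentially small success probabilities.

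Our second result concerns extensions over the integers. Here the cost of a query must depend on its length, since one sufficiently long query reveals the whole table.

\begin{itheorem}[Informally stated, see Theorem~\ref{thm:integers}]\label{ithm:integers}
Every table has a random multiquadratic extension over $\Z$, with $O(n)$-bit coefficients, such that $T$ quantum queries at points of bit length at most $\ell$ can be simulated to any fixed constant error with $O(T(\ell+n))$ queries to the table.
\end{itheorem}

The dependence on $\ell$ is optimal up to a factor of $O(\log^2\ell)$ (Proposition~\ref{prop:crt}). As a consequence, every superpolynomial quantum query lower bound gives a separation from $\mathsf{BQP}$ relative to an integer extension (Corollary~\ref{cor:oracle}).

In particular, finding a marked point takes exponentially many polynomial-length queries to an integer extension, as asked in \cite{AW09}. For this one problem there is also a short argument by the first route. The product of the multilinear extensions of two tables is a multiquadratic extension of their conjunction, so the lower bound for disjointness \cite{Raz03} applies. Theorem~\ref{ithm:integers} covers all problems.

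\parhead{Scope}
Our results concern algorithms that access the extension only through queries. They do not apply to a prover who sees the whole extension, and they do not resolve the question in \cite{AW09} of separating $\mathsf{coNP}$ from $\mathsf{AM}$ in the algebraic model. We do not know whether the constant $4$ is optimal, and we make no claim about running time over the integers.

\medskip
We obtain Theorem~\ref{ithm:fields} from a solution to the following linear-algebraic problem, in which polynomials play no role.

\begin{problem}[Hidden diagonal]\label{prob:diagonal}
Let $M\in\F^{N\times N}$ have diagonal $a$ and independent uniformly random entries elsewhere. Given oracle access to $a$, simulate quantum access to the products $Mv$, $u^\tr M$ and $u^\tr Mv$.
\end{problem}

\begin{itheorem}[Informally stated, see Corollary~\ref{cor:matvec}]
Problem~\ref{prob:diagonal} has a perfect solution that makes four queries to $a$ per product.
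\end{itheorem}

Hence every quantum query lower bound also lifts to the matrix--vector model of Childs, Hung and Li \cite{CHL21}, for the corresponding function of the diagonal.

\section{Techniques}

We first explain why extensions are a special case of Problem~\ref{prob:diagonal}. Let $N=2^n$, and let $m(x)\in\F^N$ list the values at $x$ of the Lagrange polynomials of the hypercube. For any $N\times N$ matrix $M$, the polynomial $m(x)^\tr M\,m(x)$ is multiquadratic, and its values on the hypercube are the diagonal entries of $M$. A uniformly random extension of $a$ is obtained by putting $a$ on the diagonal and a uniformly random \emph{mask} elsewhere. After a Fourier transform on the answer register, a query applies the phase $\chi(u^\tr Mv)$, where $\chi$ is an additive character and $u,v$ are multiples of $m(x)$.

Following Zhandry's compressed oracle method \cite{Zha19}, we keep the mask in superposition and write it in the Fourier basis. The mask register then holds a matrix $\xi$ with zero diagonal, initially $0$. A query replaces $\xi$ by
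\[
\xi'=\xi+(\text{the off-diagonal part of }uv^\tr),
\]
and multiplies the state by $\chi(\sum_w u_wv_wa_w)$. The update of $\xi$ costs no queries. The phase, however, depends on the entire table.

\parhead{Rephasing}
Since the mask register is discarded at the end, we may multiply each basis state $\ket{\xi}$ by a phase $\chi(\ip{g(\xi)}{a})$, for any function $g$. The phase of a query then becomes $\chi(\ip{c}{a})$, where
\[
c_w=u_wv_w+g_w(\xi')-g_w(\xi).
\]
The simulator of \cite{BZ26} chooses the phases so that, at step $t$, only $O(t)$ entries of $a$ matter. It reads those entries, applies the phase, and erases them again. Summing over $t$ gives the quadratic bound.

\subsection{Memory versus interference}

A classical simulator avoids this loss by remembering what it has read. A quantum simulator cannot keep such a log. Two sequences of queries that lead to the same $\xi$ must interfere, and a log would tell them apart.

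Our starting observation is that the simulator \emph{can} keep anything that is determined by $\xi$ and $a$. In particular, it can store the entries of $a$ indexed by a set $W(\xi)$. Such a memory is history-independent, in the spirit of \cite{NT01}. When $\xi$ changes to $\xi'$, the simulator loads the entries it lacks, applies the phase, and erases the entries it should no longer hold. The vector $c$ may now have large support, provided that almost all of it is already in memory. The additional register is also why the lower bound of \cite{BZ26} on intermediate states does not apply.

We therefore need functions $g$ and $W$ with two properties: a query changes $W$ in only $O(1)$ places, and $c$ has only $O(1)$ nonzero entries outside $W$. We call such a rule a \emph{ledger}.

\subsection{Predicting the diagonal from a corner}

Think of $-g(\xi)$ as a prediction for the missing diagonal of $\xi$. We have $c_w=0$ exactly when the query changes the prediction at $w$ by $u_wv_w$. Since $\xi$ is the off-diagonal part of a low-rank matrix, it is natural to predict a diagonal that keeps the rank low.

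We do this separately for each $w$, using the corner formed by the rows $i\ge w$ and the columns $j\le w$:
\[
\begin{pmatrix} r^\tr & ?\\ B & b\end{pmatrix}.
\]
The entry ``?'' is the only diagonal entry in this corner. If $b$ is in the column span of $B$ and $r^\tr$ is in its row span, then exactly one value of ``?'' leaves the rank equal to that of $B$. This is our prediction. If either condition fails, we make no prediction and store $a_w$ instead. Corners of this kind are classical in the theory of minimal-rank completions of triangular matrices \cite{Woe89}.

The condition on $b$ is certified by a linear relation $p$ among the columns, and the condition on $r$ by a relation $q$ among the rows. We call these \emph{witnesses}. If $v^\tr p=0$ and $u^\tr q=0$, then the same witnesses work for $\xi'$, and the prediction changes by exactly $u_wv_w$.

\parhead{Key step: only one index is affected on each side}
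It remains to count the indices that have a column witness, but none orthogonal to $v$. As $w$ increases, the corner gains columns and loses rows. A column relation for $w$ therefore remains a relation for every $w'>w$. If it is not orthogonal to $v$, then subtracting a multiple of it makes every later witness orthogonal to $v$. So there is at most \emph{one} such index, and by symmetry at most one for the rows. The simulator loads at most two entries and erases at most two.

For efficiency, we represent $\xi$ together with its predicted diagonal by a canonical algebraic branching program. All tests then reduce to computing spans layer by layer, as in the identity test of Raz and Shpilka \cite{RS05}, which was applied to stateful simulation in \cite{BW04,BCFGRS17}. As in \cite{GOS24}, we locate the relevant entries of the table by binary search.

\subsection{Short witnesses over the integers}

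Over $\Z$, the mask has bounded entries, so its Fourier transform is only concentrated near $0$. We must allow witnesses that hold approximately, and they must have small coefficients so that the errors stay small. The elimination step above breaks down, since it makes coefficients grow.

We replace rank by entropy. Take a noisy sum of a random subset of the columns of the corner, and measure how much information it carries about whether column $w$ was included. If this is less than one bit, then two subsets collide, and their difference is a witness with entries in $\{-1,0,1\}$, as in the pigeonhole proof of Siegel's lemma. Revealing the corresponding subset sum of $v$ increases these informations. The nesting of the corners makes the increases telescope, so that their total is at most the bit length of that sum. We store $a_w$ when its information exceeds a random threshold, and few thresholds are crossed.

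\section{Preliminaries}

Throughout, $n\ge1$ and $N=2^n$. We identify $[N]$ with $\Bits^n$ in lexicographic order. A \emph{table} is a vector $a\in\Bits^N$. For $W\subseteq[N]$, the vector $a_W$ agrees with $a$ on $W$ and is zero elsewhere. We write $\unit{w}$ for the $w$-th unit vector. Logarithms are to base two.

\parhead{Rings}
The ring $R$ is either a finite field $\F$ of characteristic $p$, with $\chi(t)=\exp(2\pi i\,\mathrm{Tr}(t)/p)$, or $\Z_\Lambda$, with $\chi(t)=\exp(2\pi i\,t/\Lambda)$. For $t\in\Z_\Lambda$, let $|t|$ be the least absolute value of a representative, so that $|\chi(t)-1|\le2\pi|t|/\Lambda$. We write $\Off$ for the set of $N\times N$ matrices over $R$ with zero diagonal, and $\off(X)$ for $X$ with its diagonal set to zero.

\parhead{Information}
We denote Shannon entropy by $\Ent$ and mutual information by $\MI$. If $s$ is a uniform bit, then $\MI(s;Y)$ is at most the total variation distance between the laws of $Y$ given $s=0$ and given $s=1$. Indeed, $Y$ can be generated from the output of an erasure channel that reveals $s$ with exactly that probability.

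\subsection{Low-degree extensions}

A polynomial is \emph{multiquadratic} if it has degree at most two in each variable. It is an \emph{extension} of $a$ if it takes the value $a_w$ at each $w\in\Bits^n$. For an $N\times N$ matrix $M$, define
\[
\delta_w(x)=\prod_{i:w_i=1}x_i\prod_{i:w_i=0}(1-x_i),\qquad
m(x)=(\delta_w(x))_{w\in[N]},\qquad
P_M(x)=m(x)^\tr M\,m(x).
\]
Then $P_M$ is multiquadratic, $m(w)=\unit{w}$, and $P_M(w)=M_{ww}$.

\begin{fact}\label{fact:uniform}
Over a finite field, if $Z$ is uniform in $\Off$, then $P_{\diag(a)+Z}$ is a uniformly random multiquadratic extension of $a$.
\end{fact}
\begin{proof}
The polynomials $(1-x)^2$, $x(1-x)$, $x^2$ form a basis for the univariate quadratics. Their $n$-fold products form a basis for the multiquadratics. This basis consists of the polynomials $\delta_w^2$, and of the distinct polynomials $\delta_i\delta_j$ with $i\ne j$. The latter vanish on the hypercube, so the coefficient of $\delta_w^2$ is the value at $w$. Hence $Z\mapsto P_Z$ is a linear map onto the multiquadratics that vanish on the hypercube.
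\end{proof}

The \emph{length} of $x\in\Z^n$ is $\ell(x)=\log(1+\|m(x)\|_1)$. Since $\|m(x)\|_1=\prod_i(|x_i|+|1-x_i|)$, we have $1\le\ell(x)\le1+n+\sum_i\log(1+|x_i|)$. Thus $\ell(x)$ is at most a constant times the bit length of $x$. The entries of $m(x)$ have at most $2^{\ell(x)}$ distinct subset sums, since these sums lie in an interval of length $\|m(x)\|_1$.

\subsection{Quantum queries}

An algorithm alternates input-independent unitaries with queries, starting from a fixed state. Its output is the reduced state of some designated registers. We use three kinds of query.
\begin{itemize}
\item A \emph{standard query} maps $\ket{w,b}\mapsto\ket{w,b\oplus a_w}$. It can be made idle on any branch by swapping a qubit in the state $\ket{+}$ into the target.
\item An \emph{extension query} over a finite set $\mathcal{F}$ of finite fields maps $\ket{\F,x,y}\mapsto\ket{\F,x,y+P_\F(x)}$, where $P_\F$ is an extension over $\F$. Over the integers, the algorithm fixes a finite set of points and a modulus $\Lambda_0$, and the query maps $\ket{x,y}\mapsto\ket{x,y+P(x)\bmod\Lambda_0}$. Two such queries with a large modulus simulate a query that writes $P(x)$ in binary.
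\item A \emph{bilinear query} to $M\in R^{N\times N}$ acts on a register of \emph{labels}. Each label $k$ specifies vectors $u,v\in R^N$, and the query maps $\ket{k}\mapsto\chi(u^\tr Mv)\ket{k}$.
\end{itemize}

Adding $t$ to the state $|R|^{-1/2}\sum_y\chi(-\beta y)\ket{y}$ multiplies it by $\chi(\beta t)$. This gives the following standard fact (cf.\ \cite{CHL21}).

\begin{fact}\label{fact:phase}
Up to Fourier transforms on the answer register, an extension query to $P_M$ is a bilinear query with labels $(\beta,x)$, where $u=\beta\,m(x)$ and $v=m(x)$. Over the integers, we may take $R=\Z_\Lambda$ for any multiple $\Lambda$ of $\Lambda_0$, with $u=(\Lambda/\Lambda_0)\beta\,m(x)$. Likewise, a query that adds $Mv$, $u^\tr M$ or $u^\tr Mv$ to an answer register is a bilinear query.
\end{fact}

\subsection{Branching programs}

A \emph{branching program} over $\F$ computes a function $y\mapsto A_{1,y_1}\cdots A_{L,y_L}$ on $\Bits^L$, where the $A_{s,b}$ are matrices of compatible sizes. Its \emph{width} is the largest dimension of any of these matrices. The function may be scalar-valued or vector-valued. We use the following standard algorithms \cite{Sch61,Nis91,RS05}, and include a proof in Appendix~\ref{app:programs}.

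\begin{lemma}\label{lem:programs}
The following tasks can be performed in deterministic polynomial time.
\begin{enumerate}[label=(\roman*),nosep]
\item Given a program for $j\mapsto V_j\in\F^r$ on $[N]$ and an interval $J\subseteq[N]$, compute a basis for $\Span\{V_j:j\in J\}$.
\item Given such a program, list the at most $r$ indices $w$ with $V_w\notin\Span\{V_j:j<w\}$, and likewise those with $V_w\notin\Span\{V_j:j>w\}$.
\item Given a scalar-valued program, compute its \emph{canonical form}: an equivalent program, of no larger width, that depends only on the function computed.
\end{enumerate}
\end{lemma}

\section{Ledgers}

In this section we define ledgers and show that every ledger yields a simulator.

Fix a ring $R$, a finite set of labels, and a distribution $\mu$ on $\Off$. For an algorithm $\Alg$ making bilinear queries, let $\rho_\Alg(a)$ be its output on $M=\diag(a)+Z$, averaged over $Z\sim\mu$.

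To purify this average, we add a \emph{mask register} in the state $\ket{\mu}=\sum_Z\sqrt{\mu(Z)}\ket{Z}$ and control each query on it. Tracing out this register at the end gives $\rho_\Alg(a)$. We work in the Fourier basis
\[
\ket{\xi}=|\Off|^{-1/2}\sum_{Z\in\Off}\chi\Big(\sum_{i\ne j}\xi_{ij}Z_{ij}\Big)\ket{Z},\qquad\xi\in\Off.
\]
In this basis, a query is the unitary
\begin{equation}\label{eq:query}
U_a\ket{k}\ket{\xi}=\chi\Big(\sum_wu_wv_wa_w\Big)\ket{k}\ket{\xi'},\qquad\xi'=\xi+\off(uv^\tr).
\end{equation}
Whenever $\xi$ and $k$ are fixed, the symbols $u$, $v$ and $\xi'$ have these meanings.

\begin{definition}[Ledger]\label{def:ledger}
A \defemph{$(\kappa,\gamma)$-ledger} for $\mu$ is a random triple of functions
\[
g(\xi)\in R^N,\qquad W(\xi)\subseteq[N],\qquad W^+(\xi,k)\subseteq[N],
\]
with the following properties. For given $\xi$ and $k$, write $W^+=W^+(\xi,k)$ and $c_w=u_wv_w+g_w(\xi')-g_w(\xi)$.
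\begin{enumerate}
\item \textbf{Locality.} For every outcome of the randomness and all $\xi,k,a$,
\[
W(\xi)\cup W(\xi')\subseteq W^+\qquad\text{and}\qquad\Big|\chi\Big(\sum_{w\notin W^+}c_wa_w\Big)-1\Big|\le\gamma.
\]
\item \textbf{Recourse.} For all $\xi,k$, with probability at least $1-\gamma^2$, both $W^+\setminus W(\xi)$ and $W^+\setminus W(\xi')$ have at most $\kappa$ elements.
\item \textbf{Initialisation.} For every outcome of the randomness and every $a$, the isometry
\[
\ket{\xi}\mapsto\chi(\ip{g(\xi)}{a})\ket{\xi}\ket{a_{W(\xi)}}
\]
maps $\ket{\mu}$ to a vector within Euclidean distance $\gamma$ of $\ket{\mu}\ket{0^N}$.
\end{enumerate}
\end{definition}

We call the register that holds $a_{W(\xi)}$ the \emph{notebook}. Two extreme choices illustrate the conditions.

\begin{example}
Taking $g=0$, $W=\varnothing$ and $W^+=[N]$ gives an $(N,0)$-ledger, which reads the whole table at every query. Taking $W=W^+=[N]$ instead gives zero recourse, but violates initialisation, because the notebook would have to start full.
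\end{example}

\begin{theorem}\label{thm:ledger}
Suppose that $\mu$ has a $(\kappa,\gamma)$-ledger, and that $\Alg$ makes $T$ bilinear queries. Then there is an algorithm making $2\kappa T$ standard queries whose output, on every table $a$, is within trace distance $(3T+1)\gamma$ of $\rho_\Alg(a)$.

If $\gamma=0$, the same holds when $\Alg$ queries, in superposition, finitely many independently masked matrices with diagonal $a$, each over its own ring and each with a $(\kappa,0)$-ledger.
\end{theorem}

\begin{mdframed}[nobreak=true]
\begin{construction}[Simulator]\label{con:simulator}
Prepare a \emph{seed register} in the state $\sum_r\sqrt{\Pr[r]}\ket{r}$, where $r$ ranges over the outcomes of the ledger. Prepare the mask register in $\ket{\mu}$ and the notebook in $\ket{0^N}$. Run $\Alg$, replacing each query by the following unitary $S_a$, controlled on $r$, $k$ and $\xi$.
\begin{enumerate}[nosep]
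\item For each of the first $\kappa$ elements $w$ of $W^+\setminus W(\xi)$, XOR $a_w$ into cell $w$ of the notebook.
\item Apply the phase $\chi(\sum_{w\in W^+}c_wb_w)$, where $b$ is the content of the notebook.
\item For each of the first $\kappa$ elements $w$ of $W^+\setminus W(\xi')$, XOR $a_w$ into cell $w$.
\item Replace $\xi$ by $\xi'$.
\end{enumerate}
Steps 1 and 3 each make $\kappa$ standard queries, which are idle where the set is too small. At the end, discard the seed, the mask and the notebook.
\end{construction}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:ledger}]
Let $G_a$ be the isometry that prepares the seed and then, controlled on it, applies the isometry from the initialisation condition. We show that for every unit vector $\Psi$ on the registers of $\Alg$ and the mask,
\begin{equation}\label{eq:step}
\|S_aG_a\Psi-G_aU_a\Psi\|\le3\gamma.
\end{equation}

Call a triple $(r,k,\xi)$ \emph{overflowing} if one of the two sets in the recourse condition has more than $\kappa$ elements. Consider the component of a triple that is not overflowing. The notebook holds $a_{W(\xi)}$ at the start, $a_{W^+}$ after Step 1, and $a_{W(\xi')}$ after Step 3. So $S_aG_a$ and $G_aU_a$ both send this component to $\ket{r,k,\xi',a_{W(\xi')}}$, with the respective phases
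\[
\chi\Big(\ip{g(\xi)}{a}+\sum_{w\in W^+}c_wa_w\Big)\qquad\text{and}\qquad\chi\big(\ip{g(\xi)}{a}+\ip{c}{a}\big).
\]
By locality these phases differ by at most $\gamma$. Distinct triples have orthogonal images, so these components together contribute at most $\gamma$ to \eqref{eq:step}.

In $G_a\Psi$, the seed is distributed independently of $(k,\xi)$. By the recourse condition, the overflowing components have total squared norm at most $\gamma^2$. They contribute at most $2\gamma$, which proves \eqref{eq:step}.

By initialisation, the simulator starts within $\gamma$ of the image under $G_a$ of the purified initial state. The unitaries of $\Alg$ commute with $G_a$. Applying \eqref{eq:step} $T$ times, the simulator ends within $(3T+1)\gamma$ of the image under $G_a$ of the purified final state. Since $G_a$ acts only on discarded registers, that image has output $\rho_\Alg(a)$. Finally, the trace distance between pure states is at most their Euclidean distance.

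For several matrices, give each its own seed, mask and notebook, and let $G_a$ be the tensor product of the corresponding isometries. A label acts only on the registers of the matrix that it names. The same $2\kappa$ standard queries serve all labels, and \eqref{eq:step} holds as before.
\end{proof}

\section{A ledger for finite fields}

In this section we construct a deterministic ledger for the uniform mask. We define it and prove its correctness in Section~\ref{sec:witnesses}, and implement it efficiently in Section~\ref{sec:efficient}.

\begin{theorem}\label{thm:field-ledger}
Over any finite field, and for any set of labels, the uniform distribution on $\Off$ has a deterministic $(2,0)$-ledger.
\end{theorem}

\subsection{Witnesses}\label{sec:witnesses}

\begin{definition}\label{def:witness}
Let $\xi\in\Off$ and $w\in[N]$.
\begin{itemize}[nosep]
\item A \defemph{right witness} for $(\xi,w)$ is a vector $p$ supported on $\{j\le w\}$, with $p_w=1$, such that $(\xi p)_i=0$ for all $i>w$.
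\item A \defemph{left witness} for $(\xi,w)$ is a vector $q$ supported on $\{i\ge w\}$, with $q_w=1$, such that $(q^\tr\xi)_j=0$ for all $j<w$.
\end{itemize}
Given a label, a right witness is \defemph{stable} if $v^\tr p=0$, and a left witness is \defemph{stable} if $u^\tr q=0$.
\end{definition}

Transposing all matrices and reversing the order of $[N]$ exchanges right with left, and $v$ with $u$. We use this symmetry throughout.

\begin{claim}\label{claim:value}
The value $q^\tr\xi p$ is the same for all right witnesses $p$ and left witnesses $q$ for $(\xi,w)$.
\end{claim}
\begin{proof}
For two pairs of witnesses,
\begin{equation}\label{eq:two-pairs}
q^\tr\xi p-\tilde q^\tr\xi\tilde p=q^\tr\xi(p-\tilde p)+(q-\tilde q)^\tr\xi\tilde p.
\end{equation}
The vector $p-\tilde p$ is supported on $\{j<w\}$, where $q^\tr\xi$ vanishes. The vector $q-\tilde q$ is supported on $\{i>w\}$, where $\xi\tilde p$ vanishes.
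\end{proof}

The next claim shows that stable witnesses survive a query. It holds over any commutative ring.

\begin{claim}\label{claim:transfer}
Let $p$ be supported on $\{j\le w\}$ and $q$ on $\{i\ge w\}$, with $p_w=q_w=1$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $v^\tr p=0$, then $(\xi'p)_i=(\xi p)_i$ for all $i>w$, and $q^\tr\xi'p=q^\tr\xi p-u_wv_w$.
\item If $u^\tr q=0$, then $(q^\tr\xi')_j=(q^\tr\xi)_j$ for all $j<w$.
\end{enumerate}
In particular, $(\xi,w)$ and $(\xi',w)$ have the same stable witnesses.
\end{claim}
\begin{proof}
If $v^\tr p=0$, then $(\xi'p-\xi p)_i=u_i(v^\tr p)-u_iv_ip_i=-u_iv_ip_i$. This is zero for $i>w$ and equals $-u_wv_w$ for $i=w$. Since $q$ is supported on $\{i\ge w\}$, part (i) follows. Part (ii) is symmetric.
\end{proof}

The following lemma is the source of the constant overhead.

\begin{lemma}\label{lem:one}
For every $\xi$ and every label, at most one index $w$ has a right witness but no stable right witness. The same holds for left witnesses.
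\end{lemma}
\begin{proof}
Suppose that $w<w'$ are two such indices, with right witnesses $p$ and $p'$. Then $v^\tr p\ne0$, and we may set
\[
p''=p'-\frac{v^\tr p'}{v^\tr p}\,p.
\]
This vector is supported on $\{j\le w'\}$, and $p''_{w'}=1$ because $p_{w'}=0$. Every $i>w'$ also satisfies $i>w$, so $(\xi p'')_i=0$ for all $i>w'$. Finally, $v^\tr p''=0$. Thus $w'$ has a stable right witness, a contradiction. The statement for left witnesses follows by symmetry.
\end{proof}

\begin{mdframed}[nobreak=true]
\begin{construction}\label{con:field}
A ledger for the uniform mask over $\F$.
\begin{enumerate}[nosep]
\item $W(\xi)$ is the set of $w$ for which $(\xi,w)$ lacks a right witness or lacks a left witness.
\item $g_w(\xi)=q^\tr\xi p$ for any witnesses $p,q$ if $w\notin W(\xi)$, and $g_w(\xi)=0$ otherwise.
\item $W^+(\xi,k)$ is the set of $w$ for which $(\xi,w)$ lacks a stable right witness or lacks a stable left witness.
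\end{enumerate}
\end{construction}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:field-ledger}]
The function $g$ is well defined by Claim~\ref{claim:value}. We check the three conditions.

\parhead{Locality}
Let $w\notin W^+$, with stable witnesses $p$ and $q$. By Claim~\ref{claim:transfer}, these are witnesses for both $\xi$ and $\xi'$, so $w\notin W(\xi)\cup W(\xi')$. By the same claim, $g_w(\xi')=g_w(\xi)-u_wv_w$, so $c_w=0$.

\parhead{Recourse}
An index in $W^+\setminus W(\xi)$ has witnesses on both sides, and lacks a stable witness on at least one side. By Lemma~\ref{lem:one}, there are at most two such indices. The matrices $\xi$ and $\xi'$ have the same stable witnesses, so applying the lemma to $\xi'$ gives $|W^+\setminus W(\xi')|\le2$.

\parhead{Initialisation}
For the uniform mask, $\ket{\mu}$ is the Fourier basis state $\xi=0$. For this matrix, $\unit{w}$ is both a right and a left witness at $w$. Hence $W(0)=\varnothing$ and $g(0)=0$.
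\end{proof}

\subsection{An efficient implementation}\label{sec:efficient}

The mask register and the notebook have exponential size as described. For the labels that arise from extension queries, we now compress them.

\begin{lemma}\label{lem:efficient}
Fix a finite field $\F$ and the labels $(\beta,x)$ of Fact~\ref{fact:phase}. With the ledger of Construction~\ref{con:field}, each of the first $T$ steps of Construction~\ref{con:simulator} can be implemented with four standard queries, one phase gate $\ket{t}\mapsto\chi(t)\ket{t}$, and $\poly(T,n,\log|\F|)$ reversible classical gates.
\end{lemma}

\begin{proof}
Define the \emph{completion} $X(\xi)=\xi-\diag(g(\xi))$, and view it as a function of the $2n$ bits $(i,j)$, with $i$ read first. We represent $\xi$ by the canonical program for $X(\xi)$. This representation depends only on $\xi$, and determines it. We represent the notebook by the list of bits $(a_w)_{w\in W(\xi)}$, in increasing order of $w$.

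\parhead{Size}
Let $X^+=X(\xi)+uv^\tr$. Its off-diagonal part is $\xi'$, and comparing diagonals gives
\begin{equation}\label{eq:completion}
X(\xi')=X^+-\diag(c)=X(\xi)+\beta\,m(x)m(x)^\tr-\sum_{w\in W^+}c_w\,m(w)m(w)^\tr.
\end{equation}
Each summand after $X(\xi)$ on the right has a program of width one. After $t$ queries, $|W(\xi)|\le2t$ on every branch, so $|W^+|\le2t+2$. Since $X(0)=0$, every completion that occurs has a program of width $O(T^2)$. The same bound holds for its canonical form.

\parhead{Computing the update}
Cut the program for $X(\xi)$ after the bits of $i$, and append one coordinate for $uv^\tr$. This gives programs for vectors $U_i,V_j\in\F^r$, with $r=O(T^2)$, such that $X^+_{ij}=\ip{U_i}{V_j}$. The last coordinates of $U_i$ and $V_j$ are $u_i$ and $v_j$, and omitting them from the inner product gives $X(\xi)_{ij}$.

Fix $w$. By Lemma~\ref{lem:programs}(i), we can compute bases for
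\[
\mathcal{U}_w=\Span\{U_i:i>w\}\qquad\text{and}\qquad\mathcal{V}_w=\Span\{V_j:j<w\}.
\]
As $p$ ranges over the vectors supported on $\{j\le w\}$ with $p_w=1$, the vector $y=\sum_jp_jV_j$ ranges over $V_w+\mathcal{V}_w$. The witness conditions involve no diagonal entries, so they can be read from $y$:
\begin{itemize}[nosep]
\item $p$ is a right witness for $\xi'$ exactly when $y$ is orthogonal to $\mathcal{U}_w$;
\item $p$ is a right witness for $\xi$ exactly when $y$, with its last coordinate set to zero, is orthogonal to $\mathcal{U}_w$;
\item $v^\tr p$ is the last coordinate of $y$.
\end{itemize}
Left witnesses are described in the same way by $z=\sum_iq_iU_i\in U_w+\mathcal{U}_w$. Gaussian elimination therefore decides whether $w$ belongs to $W(\xi)$, $W(\xi')$ and $W^+$.

It also gives $c_w=X^+_{ww}+g_w(\xi')$. If $w\in W(\xi')$, this equals $X^+_{ww}$. Otherwise it equals $q^\tr X^+p=\ip{z}{y}$, where $p$ and $q$ are any witnesses for $(\xi',w)$.

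It remains to list $W^+$. If $V_w\in\mathcal{V}_w$, we can take $y=0$, so $w$ has a stable right witness. Similarly, if $U_w\in\mathcal{U}_w$, then $w$ has a stable left witness. By Lemma~\ref{lem:programs}(ii), we can list the at most $2r$ remaining indices and test each of them. Then \eqref{eq:completion} and Lemma~\ref{lem:programs}(iii) give the canonical program for $X(\xi')$.

\parhead{Reversibility}
The same procedure, run on $\xi'$ with the label $(-\beta,x)$, recovers the representation of $\xi$. Hence the representation can be updated in place, leaving no garbage \cite{Ben73}. Steps 1--3 insert and remove notebook cells at positions computed from $(\xi,k)$, and compute and uncompute the argument of the phase. These operations are reversible and take polynomial time.
\end{proof}

\section{A ledger for the integers}

In this section we construct a randomised ledger for a mask with bounded entries. Fix an integer $D\ge64N^3$. Let $\sigma=D^3$, let $\Lambda$ be a multiple of $\sigma$, and let $R=\Z_\Lambda$. Let $\mu$ have independent off-diagonal entries, each uniform in $\{0,\dots,\sigma-1\}$.

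\begin{theorem}\label{thm:integer-ledger}
Suppose that, for every label, the entries of $u$ have at most $2^\ell$ distinct subset sums in $\Z_\Lambda$, and likewise for $v$. Then $\mu$ has a $(\kappa,\gamma)$-ledger with
\[
\kappa=\lceil22\ell+2\log D+1\rceil\qquad\text{and}\qquad\gamma=16\pi N^3/D.
\]
\end{theorem}

\subsection{Short witnesses and information}

Let $\eta=2N\Lambda/D$, which is a positive integer smaller than $\Lambda$.

\begin{definition}
A \defemph{short right witness} for $(\xi,w)$ is a vector $p\in\{-1,0,1\}^N$ supported on $\{j\le w\}$, with $p_w=1$, such that $|(\xi p)_i|\le\eta$ for all $i>w$. Short left witnesses are defined symmetrically. Stability is as in Definition~\ref{def:witness}.
\end{definition}

By Claim~\ref{claim:transfer}, the matrices $\xi$ and $\xi'$ have the same stable short witnesses. Moreover, for any two pairs of short witnesses for $(\xi,w)$, identity \eqref{eq:two-pairs} gives
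\begin{equation}\label{eq:approx-value}
|q^\tr\xi p-\tilde q^\tr\xi\tilde p|\le2(w-1)\eta+2(N-w)\eta\le2N\eta.
\end{equation}

We measure how far an index is from having a short witness. Let $s$ have independent uniform bits in the coordinates $j\le w$, and zeros elsewhere. Let $(\nu_i)_{i>w}$ be independent of $s$ and of each other, and uniform in $\{0,\dots,\eta-1\}$. Define
\[
Y=\big((\xi s)_i+\nu_i\big)_{i>w},\qquad\theta_w(\xi)=\MI(s_w;Y),\qquad\theta^+_w(\xi,k)=\MI(s_w;Y,v^\tr s),
\]
with all sums taken in $\Z_\Lambda$. Let $\lambda_w(\xi)$ and $\lambda^+_w(\xi,k)$ be the corresponding quantities for the left side, obtained by the symmetry of Section~\ref{sec:witnesses}. Each statement below has a counterpart for $\lambda$.

\begin{lemma}\label{lem:information}
For all $\xi$, $k$ and $w$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $\theta_w(\xi)\le\theta_w^+(\xi,k)=\theta_w^+(\xi',k)$.
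\item If $\theta_w(\xi)<1$, then $(\xi,w)$ has a short right witness. If $\theta_w^+(\xi,k)<1$, then it has a stable one.
\item If $|\xi_{ij}|\le\Lambda/D$ for all $i,j$, then $\theta_w(\xi)<1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inequality is monotonicity of mutual information. For $i>w$ we have $s_i=0$, and so $(\xi's)_i=(\xi s)_i+u_i(v^\tr s)$. Hence the observations $(Y,v^\tr s)$ for $\xi$ and for $\xi'$ determine each other.

(ii) If $\theta_w(\xi)<1$, then $Y$ does not determine $s_w$. So there are outcomes $(s,\nu)$ and $(\tilde s,\tilde\nu)$ that give the same $Y$, with $s_w=1$ and $\tilde s_w=0$. The vector $p=s-\tilde s$ satisfies $(\xi p)_i=\tilde\nu_i-\nu_i$ for $i>w$, so it is a short right witness. If $\theta^+_w(\xi,k)<1$, the two outcomes can be chosen with $v^\tr s=v^\tr\tilde s$ as well.

(iii) Changing $s_w$ from $0$ to $1$ shifts $Y_i$ by $\xi_{iw}$. Shifting $\nu_i$ by $t$ changes its law by at most $|t|/\eta$ in total variation. Hence $\theta_w(\xi)\le(N-1)\Lambda/(D\eta)<1/2$.
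\end{proof}

The next lemma takes the place of Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:telescope}
For all $\xi$ and $k$, we have $\sum_w\big(\theta_w^+(\xi,k)-\theta_w(\xi)\big)\le\ell$.
\end{lemma}
\begin{proof}
For $0\le j\le w\le N$, let $s^{(j)}$ have independent uniform bits in its first $j$ coordinates and zeros elsewhere. Define
\[
d(w,j)=\Ent\Big(v^\tr s^{(j)}\ \Big|\ \big((\xi s^{(j)})_i+\nu_i\big)_{i>w}\Big).
\]
By the chain rule,
\[
\theta_w^+-\theta_w=\MI(s_w;v^\tr s\mid Y)=\Ent(v^\tr s\mid Y)-\Ent(v^\tr s\mid Y,s_w)=d(w,w)-d(w,w-1).
\]
The last equality holds because, given $s_w$, its contribution can be subtracted from both $Y$ and $v^\tr s$.

Now $d(w-1,w-1)$ conditions on one more row than $d(w,w-1)$, so $d(w-1,w-1)\le d(w,w-1)$. The sum is therefore at most
\[
\sum_{w=1}^N\big(d(w,w)-d(w-1,w-1)\big)=d(N,N)-d(0,0)=\Ent(v^\tr s^{(N)})\le\ell.\qedhere
\]
\end{proof}

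\subsection{Proof of Theorem~\ref{thm:integer-ledger}}

\begin{mdframed}[nobreak=true]
\begin{construction}\label{con:integer}
A ledger for the bounded mask over $\Z_\Lambda$.
\begin{enumerate}[nosep]
\item Choose independent thresholds $\tau_1,\dots,\tau_N$, each uniform in $[1/2,1)$.
\item $W(\xi)=\{w:\max(\theta_w(\xi),\lambda_w(\xi))>\tau_w\}$.
\item $g_w(\xi)=q^\tr\xi p$ for the lexicographically first short witnesses $p,q$ if $w\notin W(\xi)$, and $g_w(\xi)=0$ otherwise.
\item $W^+(\xi,k)=\{w:\max(\theta^+_w(\xi,k),\lambda^+_w(\xi,k))>\tau_w\}$.
\end{enumerate}
\end{construction}
\end{mdframed}

The witnesses in Step 3 exist by Lemma~\ref{lem:information}(ii). The resulting triple of functions has only finitely many possible values, so the seed register is finite.

\parhead{Locality}
Lemma~\ref{lem:information}(i) gives $W(\xi)\cup W(\xi')\subseteq W^+$. If $w\notin W^+$, then by Lemma~\ref{lem:information}(ii) it has stable short witnesses $p$ and $q$. These are short witnesses for both $\xi$ and $\xi'$, and $q^\tr\xi'p=q^\tr\xi p-u_wv_w$ by Claim~\ref{claim:transfer}. Applying \eqref{eq:approx-value} to $\xi$ and to $\xi'$ gives $|c_w|\le4N\eta$. Therefore
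\[
\Big|\chi\Big(\sum_{w\notin W^+}c_wa_w\Big)-1\Big|\le\frac{2\pi\cdot4N^2\eta}{\Lambda}=\gamma.
\]

\parhead{Recourse}
An index $w$ lies in $W^+\setminus W(\xi)$ only if $\tau_w\in[\theta_w,\theta_w^+)$ or $\tau_w\in[\lambda_w,\lambda_w^+)$. This has probability at most $2(\theta_w^+-\theta_w)+2(\lambda^+_w-\lambda_w)$. By Lemma~\ref{lem:telescope}, the size of $W^+\setminus W(\xi)$ is thus a sum of independent indicators with mean at most $4\ell$. Since $\kappa\ge22\ell\ge8e\ell$, it exceeds $\kappa$ with probability at most
\[
\frac{(4\ell)^{\kappa+1}}{(\kappa+1)!}\le\Big(\frac{4e\ell}{\kappa+1}\Big)^{\kappa+1}\le2^{-\kappa}.
\]
By Lemma~\ref{lem:information}(i), we have $W^+(\xi',k)=W^+(\xi,k)$, so the same bound holds for $W^+\setminus W(\xi')$. The total probability is at most $2^{1-\kappa}\le D^{-2}\le\gamma^2$.

\parhead{Initialisation}
Call $\xi$ \emph{small} if $|\xi_{ij}|\le\Lambda/D$ for all $i,j$. The state $\ket{\mu}$ is a product over the off-diagonal entries. In each factor, the Fourier basis state $t\ne0$ has squared amplitude
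\[
\frac{1}{\sigma\Lambda}\Big|\sum_{z=0}^{\sigma-1}\chi(-tz)\Big|^2\le\frac{1}{\sigma\Lambda\sin^2(\pi|t|/\Lambda)}\le\frac{\Lambda}{4\sigma|t|^2}.
\]
Summing over $|t|>\Lambda/D$ gives at most $D/(2\sigma)=1/(2D^2)$. So the component of $\ket{\mu}$ on matrices that are not small has norm at most $N/(\sqrt2D)$.

If $\xi$ is small, then $W(\xi)=\varnothing$ by Lemma~\ref{lem:information}(iii). Moreover, $p=q=\unit{w}$ are short witnesses with $q^\tr\xi p=0$. By \eqref{eq:approx-value}, $|g_w(\xi)|\le2N\eta$ for every $w$, so $\chi(\ip{g(\xi)}{a})$ is within $4\pi N^2\eta/\Lambda=\gamma/2$ of $1$. The total distance is at most $\gamma/2+\sqrt2N/D\le\gamma$. \qed

\section{Simulation of low-degree extensions}

In this section we combine the preceding results to prove our main theorems.

\subsection{Finite fields}

\begin{theorem}\label{thm:fields}
Let $\mathcal{F}$ be a finite set of finite fields, and let $\Alg$ make $T$ extension queries over $\mathcal{F}$. There is an algorithm making $4T$ standard queries whose output, on every table $a$, equals the output of $\Alg$ averaged over independent uniformly random multiquadratic extensions of $a$, one for each field.

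If $\mathcal{F}=\{\F\}$, then besides the gates of $\Alg$ and its queries, the simulator uses $2T$ Fourier transforms over $\F$, $T$ phase gates $\ket{t}\mapsto\chi(t)\ket{t}$, and $\poly(T,n,\log|\F|)$ reversible classical gates.
\end{theorem}
\begin{proof}
By Facts~\ref{fact:uniform} and~\ref{fact:phase}, $\Alg$ makes $T$ bilinear queries to independently and uniformly masked matrices with diagonal $a$. Each mask has a $(2,0)$-ledger by Theorem~\ref{thm:field-ledger}, so Theorem~\ref{thm:ledger} applies. The gate count follows from Lemma~\ref{lem:efficient}.
\end{proof}

A \emph{problem} $f$ specifies a set of valid tables and, for each of them, a set of correct outputs. Let $Q_\pi(f)$ be the least number of standard queries needed to give a correct output with probability at least $\pi$ on every valid table. Let $\widetilde Q_{\pi,\mathcal{F},d}(f)$ be the corresponding number of extension queries, where the algorithm must succeed for all extensions of individual degree at most $d$.

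\begin{corollary}
For every problem $f$, every $\pi\in(0,1]$, every nonempty finite set $\mathcal{F}$ of finite fields, and every $d\ge2$,
\[
Q_\pi(f)/4\ \le\ \widetilde Q_{\pi,\mathcal{F},d}(f)\ \le\ 2\,Q_\pi(f).
\]
\end{corollary}
\begin{proof}
An algorithm that succeeds for all extensions of individual degree at most $d$ also succeeds on average over multiquadratic ones. Theorem~\ref{thm:fields} gives the first inequality. For the second, two extension queries at a Boolean point compute and uncompute the entry needed for one standard query.
\end{proof}

The labels in Theorem~\ref{thm:field-ledger} are arbitrary. Combining it with Theorem~\ref{thm:ledger} and Fact~\ref{fact:phase} therefore solves Problem~\ref{prob:diagonal}.

\begin{corollary}\label{cor:matvec}
Let $M\in\F^{N\times N}$ have diagonal $a$ and independent uniform entries elsewhere. The averaged output of any algorithm making $T$ quantum queries for the products $Mv$, $u^\tr M$ and $u^\tr Mv$ can be prepared exactly with $4T$ standard queries.
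\end{corollary}

\begin{remark}[Field-valued tables]
Over a single field, the proofs apply equally to tables $a\in\F^N$ with additive standard queries: Step 1 of Construction~\ref{con:simulator} adds $a_w$, and Step 3 subtracts it. A uniformly random multiquadratic polynomial, as in the low-degree random oracle model \cite{CCS22}, is a random extension of a uniformly random table. Consider any game in which an adversary queries the oracle and then produces an output that is judged against the table. A bound on its success with $4T$ quantum queries to a random oracle is also a bound for $T$ quantum queries to the polynomial.
\end{remark}

\subsection{The integers}

\begin{theorem}\label{thm:integers}
Let $\varepsilon\in(0,1)$ and $\sigma=\lceil202N^4/\varepsilon\rceil^3$. Let $M$ be the integer matrix with diagonal $a$ whose other entries are independent and uniform in $\{0,\dots,\sigma-1\}$. Suppose that $\Alg$ makes $T$ extension queries to $P_M$, at points of length at most $\ell$. Then there is an algorithm making
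\[
O\big(T(\ell+n+\log(1/\varepsilon))\big)
\]
standard queries whose output, on every table $a$, is within trace distance $\varepsilon$ of the averaged output of $\Alg$.
\end{theorem}
\begin{proof}
If $T>N$, the simulator reads the whole table and samples the mask itself. Otherwise, let $D=\lceil202N^4/\varepsilon\rceil$ and $\Lambda=\sigma\Lambda_0$, where $\Lambda_0$ is the modulus of $\Alg$. By Fact~\ref{fact:phase}, $\Alg$ makes bilinear queries over $\Z_\Lambda$ in which $u$ and $v$ are multiples of $m(x)$. Each of these vectors has at most $2^\ell$ distinct subset sums. Theorems~\ref{thm:integer-ledger} and~\ref{thm:ledger} give a simulator with $O(T(\ell+\log D))$ queries and error at most
\[
(3T+1)\cdot16\pi N^3/D\le64\pi N^4/D\le\varepsilon.\qedhere
\]
\end{proof}

Following \cite{AW09}, an \emph{integer extension} $\hat A$ of an oracle $A=(A_n)$ is a family of extensions $\hat A_n$ over $\Z$ of bounded individual degree, such that the bit length of $\hat A_n(x)$ is polynomial in $n$ and the bit length of $x$. Since $|P_M(x)|\le\sigma\|m(x)\|_1^2$, the polynomials in Theorem~\ref{thm:integers} satisfy this condition for constant $\varepsilon$. A standard diagonalisation, given in Appendix~\ref{app:oracle}, yields the following.

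\begin{corollary}\label{cor:oracle}
Let $f_n$ be a partial Boolean function on tables of size $2^n$, with nonempty domain, and suppose that $Q_{2/3}(f_n)$ is not bounded by any polynomial in $n$. Then there are an oracle $A$, with each $A_n$ in the domain of $f_n$, and a multiquadratic integer extension $\hat A$, such that
\[
\{1^n:f_n(A_n)=1\}\notin\mathsf{BQP}^{\hat A}.
\]
\end{corollary}

Finally, we show that the overhead must grow almost linearly with the length of the queries.

\begin{proposition}\label{prop:crt}
Let $s=2^j$, where $1\le j\le n$. Given any extension $P$ of $a$ with integer coefficients, the whole table can be recovered with $N/s$ classical queries of length $O(s\log^2s)$.
\end{proposition}
\begin{proof}
Assign the first $s$ primes to the points $z\in\Bits^j$, writing $p_z$ for the prime of $z$. By the Chinese remainder theorem, there is $y\in\Z^j$, with coordinates in $[0,\prod_zp_z)$, such that $y\equiv z\pmod{p_z}$ for every $z$. For each $b\in\Bits^{n-j}$, we then have $P(b,y)\equiv a_{(b,z)}\pmod{p_z}$ for all $z$. So one query reveals $s$ entries. Since $\log\prod_zp_z=O(s\log s)$, its length is $O(js\log s)$.
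\end{proof}

Computing the parity of the table takes $N/2$ standard quantum queries \cite{BBCMW01}. Hence any general simulator must spend $\Omega(s)$ standard queries per extension query of length $O(s\log^2s)$.

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:programs}}\label{app:programs}

(i) An interval is a union of at most $2n$ subcubes, each obtained by fixing a prefix. For a subcube, process the layers starting from the end at which the partial products are vectors, and maintain a basis for their span. At each layer, multiply the current basis by each allowed matrix and discard dependent vectors. Then add the spans obtained for the different subcubes.

(ii) The indices in the first list are those at which the nondecreasing function $w\mapsto\dim\Span\{V_j:j\le w\}$ increases. There are at most $r$ of them, and each is found by binary search using (i). The second list is symmetric.

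(iii) Let $h\colon\Bits^L\to\F$ be the function computed. If $h=0$, which can be tested as in (i), output a fixed zero program of width one. Otherwise, for a prefix $y$, let $h_y$ be the function $z\mapsto h(y,z)$.

Let $B_0$ contain only the empty word. Given $B_s\subseteq\Bits^s$, scan $B_s\times\Bits$ in lexicographic order. Put a word $y$ in $B_{s+1}$ if $h_y$ is not in the span of the functions of the words already chosen. By induction, $\{h_y:y\in B_s\}$ is a basis for $\Span\{h_y:y\in\Bits^s\}$. The matrix for bit $b$ in layer $s+1$ expresses the functions $h_{(y,b)}$, for $y\in B_s$, in the next basis. The set $B_L$ has a single element $y$, and we multiply both matrices of the last layer by $h(y)$.

The resulting program computes $h$ and depends only on $h$. Its width is $\max_s|B_s|$, which is at most the width of any program for $h$. To compute it, note that a linear combination of the functions $h_y$ vanishes exactly when the same combination of prefix products is orthogonal to all suffix products. A basis for the span of the suffix products is computed as in (i). \qed

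\subsection{Proof of Corollary~\ref{cor:oracle}}\label{app:oracle}

Enumerate the clocked polynomial-time quantum oracle machines, and treat them in order. At each stage only finitely many lengths have been fixed. Let the current machine run in time $t(n)\ge n$, and let $n$ exceed all lengths fixed so far. For each unfixed length $n'\le t(n)$ other than $n$, choose a table in the domain of $f_{n'}$ and use its multilinear extension.

On input $1^n$, the machine is now an algorithm making $O(t(n))$ extension queries to $\hat A_n$, at points of length $O(t(n))$. Take $\varepsilon=1/12$ in Theorem~\ref{thm:integers}. Suppose that the machine outputs $f_n(a)$ with probability at least $2/3$, for every $a$ in the domain and every matrix $M$ that can occur in that theorem. Then the simulator succeeds with probability at least $7/12$, and repetition gives $Q_{2/3}(f_n)=O(t(n)^2)$. This is false for infinitely many $n$.

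Choose such an $n$, together with $a$ and $M$ on which the machine fails. Set $A_n=a$ and $\hat A_n=P_M$, and fix the other lengths up to $t(n)$ as above. Later stages do not change any length that this computation can query, so the machine fails for the final oracle. Every chosen polynomial is multiquadratic, and its value at $x$ has $O(n+\ell(x))$ bits. Thus $\hat A$ is an integer extension of $A$. \qed

\end{document}
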